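\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\newcommand{\Xss}{X^{ss}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\parskip=4pt \baselineskip=14pt

\title[Relative positions and tensor invariants]{Relative positions of three flags\\ and extension of tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounding the relative positions of all three pairs in a triple of flags cuts out subvarieties of the semistable locus, which we call faces. We prove that every invariant section on a union of faces extends to an invariant of the triple tensor product. This holds in all types and for all dominant weights, and it contains the PRV theorem as a special case. For generic weights in types $A$, $D_4$ and $D_5$, we determine which faces carry a nonzero invariant. The proofs use a Frobenius splitting of the ring of invariants and the tangent weights of Schubert varieties. We do not settle the saturation conjecture in type $E$.
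\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected complex semisimple group, and let $\Lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a triple of dominant weights. These weights define parabolic subgroups $P_i$ and an ample line bundle $L$ on
\[
X=G/P_1\times G/P_2\times G/P_3 .
\]
The space $H^0(X,L)^G$ is dual to the space of invariants in $V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3)$. One way to produce an invariant is to write it down on a small $G$-stable subvariety and then extend it. This paper concerns subvarieties for which the extension is always possible.

Take indices modulo $3$. Let $\bO=(O_1,O_2,O_3)$, where $O_i$ is a $G$-orbit in $G/P_i\times G/P_{i+1}$. Write $\Xss$ for the semistable locus of $L$, and set
\[
X_{\bO}=\{\xi\in \Xss\mid (\xi_i,\xi_{i+1})\in\overline{O_i}\text{ for all }i\}.
\]
A \textbf{face} is an irreducible component of some $X_\bO$.

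If only one pair is constrained, the corresponding subvariety of $X$ is a $G$-Schubert variety times a flag variety, and all sections extend. This fact underlies Kumar's proof of the Parthasarathy--Ranga Rao--Varadarajan (PRV) conjecture and of Kostant's refinement of it \cite{Kum88}. Mathieu proved the conjecture independently \cite{Mat}. Sections also extend when two pairs are constrained, by Frobenius splitting of $X$ \cite[Sections 2.3 and 3.1]{BK}.

That method is not available for three pairs. Already for $SL_2$, the three diagonals of $(\PP^1)^3$ contain a common curve, and they cannot be split simultaneously. Our main result says that the difficulty disappears for invariant sections on the semistable locus.

\begin{theorem}\label{t.main}
Let $Z$ be a union of faces, with its reduced structure. Then the restriction map $H^0(X,L)^G\to H^0(Z,L)^G$ is surjective.
\end{theorem}

To our knowledge this is new even in type $A$. The section may be prescribed independently on disjoint faces. Call a face a \textbf{vertex} if it is a single $G$-orbit. Then the multiplicity $\dim H^0(X,L)^G$ is at least the number of vertices whose stabilizers act trivially on the fiber of $L$. The PRV theorem, together with the lower bound on multiplicities in \cite{Kum89}, is the case of vertices containing a torus-fixed point (Corollary \ref{c.prv}).

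Locally, the three conditions defining a face are independent.

\begin{theorem}\label{t.local}
Near each of its points, $X_\bO$ is the inverse image of a product of three slices of Schubert varieties under a smooth morphism. In particular, $X_\bO$ is normal and Cohen--Macaulay, of pure codimension $\sum_i\codim O_i$.
\end{theorem}

We say that $\Lambda$ is \textbf{generic} if every $\lambda_i$ is regular and every point of $\Xss$ has finite stabilizer.

\begin{theorem}\label{t.vertex}
If $\Lambda$ is generic, then every face contains a vertex.
\end{theorem}

Every face carries a nonzero invariant section of some power of $L$. It is natural to ask when $L$ itself suffices.

\begin{theorem}\label{t.sat}
Let $G$ be simply laced, $\Lambda$ generic, and $Z$ a face. Suppose that the center of $G$ has index at most $2$ in the stabilizer of every point of $Z$. Then the following are equivalent:
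\begin{enumerate}
\item some element of $H^0(X,L)^G$ is nonzero on $Z$;
\item the stabilizer of some point of $Z$ acts trivially on the fiber of $L$.
\end{enumerate}
The hypothesis on stabilizers holds for every face in types $A$, $D_4$ and $D_5$. In type $A$, condition (2) says that $\sum_i\lambda_i$ is in the root lattice.
\end{theorem}

For $Z=\Xss$ and arbitrary $\Lambda$, this question is the saturation problem. Kapovich and Millson \cite{KM} conjectured that the root lattice condition suffices for all simply laced groups. This is a theorem of Knutson and Tao in type $A$ \cite{KT}, and it was recently proved in type $D$ \cite{OAI}. Our results fall short of this conjecture in type $E$, where larger stabilizers occur. Moreover, Theorem \ref{t.sat} does not treat singular weights. What it adds is saturation with all three relative positions bounded. The version with one bound was studied in type $A$ by Kushwaha, Raghavan and Viswanath \cite{KRV}.

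The divisors on which two of the flags fail to be opposite play a central role in the work of Goncharov and Shen \cite{GS}. Frobenius splittings of cluster algebras were constructed by Benito, Muller, Rajchgot and Smith \cite{BMRS}. The splitting used here is of the same kind, although its construction does not require a cluster structure.

\subsection{Outline of the proof of Theorem \ref{t.main}}

We split the ring of invariants rather than $X$. An invariant is determined by a function on a maximal unipotent subgroup $U$. This function must extend across two different compactifications of $U$, which are exchanged by inversion. In characteristic $p$, the standard splitting of the flag variety restricts to a splitting of $U$ that commutes with inversion. It therefore acts on invariants, and between them the two compactifications detect all three relative positions.

By Theorem \ref{t.local}, the components of $X_\bO$ are disjoint, so their ideals are compatible with this splitting. High powers of a given section extend by Serre vanishing. The splitting then extracts a $p$-th root.

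\subsection{Organization of the paper}

Theorem \ref{t.local} is proved in Section \ref{s.local}. The splitting is constructed in Section \ref{s.split} and applied in Section \ref{s.ext}. In Sections \ref{s.vertex} and \ref{s.edge} we restrict to generic weights and prove Theorems \ref{t.vertex} and \ref{t.sat}. Section \ref{s.ex} contains examples.

\section{The local structure of faces}\label{s.local}

Fix opposite Borel subgroups $B=TU$ and $B^-$, with Weyl group $W$ and positive roots $\Phi^+$. For a parabolic subgroup $P\supseteq B$, let $U_P^-$ be the unipotent radical of the opposite parabolic. For $\xi\in X$, let $\fn_i$ be the Lie algebra of the unipotent radical of the stabilizer of $\xi_i$. The Killing form identifies $T_\xi^*X$ with $\fn_1\oplus\fn_2\oplus\fn_3$.

\begin{lemma}\label{l.nocommon}
If $\xi\in\Xss$, then $\fn_1\cap\fn_2\cap\fn_3=0$.
\end{lemma}

\begin{proof}
The locus where the intersection is nonzero is closed and $G$-stable. We may therefore assume that $G\xi$ is closed in $\Xss$. This orbit is then affine, so the stabilizer of $\xi$ is reductive by Matsushima's criterion. The intersection of the three unipotent radicals is a normal unipotent subgroup of the stabilizer, and hence is trivial.
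\end{proof}

Consider a point $(P,vP')$ of $G/P\times G/P'$, where $v\in W$. Put $U^v=vU_{P'}^-v^{-1}$ and $N=U^v\cap U_P^-$. The map
\begin{equation}\label{e.chart}
U_P^-\times(U^v\cap P)\times N\longrightarrow G/P\times G/P',\qquad (g,h,n)\longmapsto(gP,\,ghnvP')
\end{equation}
is a $T$-equivariant open embedding. The image of $(g,h,n)$ lies in the $G$-orbit of $(P,nvP')$.

Thus each orbit closure meets the chart in $U_P^-\times(U^v\cap P)\times Y$, where $Y\subseteq N$ is a slice of a Schubert variety. In particular, $Y$ is normal and Cohen--Macaulay \cite[Chapter 3]{BK}. The fiber over $1$ of the projection to $N$ is open in the orbit of $(P,vP')$.

\begin{proof}[Proof of Theorem \ref{t.local}]
Let $\xi\in X_\bO$. Apply a translate of \eqref{e.chart} to each pair $(\xi_i,\xi_{i+1})$. This gives a morphism $q$ from a neighborhood of $\xi$ to $N_1\times N_2\times N_3$. In this neighborhood,
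\[
X_\bO=q^{-1}(Y_1\times Y_2\times Y_3).
\]
The conormal space to the orbit of $(\xi_i,\xi_{i+1})$ is $\{(x,-x)\mid x\in\fn_i\cap\fn_{i+1}\}$. Hence the transpose of $dq_\xi$ is
\[
\bigoplus_i(\fn_i\cap\fn_{i+1})\longrightarrow\bigoplus_i\fn_i,\qquad
(x_1,x_2,x_3)\longmapsto(x_1-x_3,\;x_2-x_1,\;x_3-x_2).
\]
This map is injective by Lemma \ref{l.nocommon}, so $q$ is smooth at $\xi$. The remaining assertions follow.
\end{proof}

\begin{corollary}\label{c.disjoint}
The irreducible components of $X_\bO$ are pairwise disjoint.
\end{corollary}

\section{Splitting the ring of invariants}\label{s.split}

In this section we work over an algebraically closed field $k$ of characteristic $p>0$. We regard points of $G/B$ as Borel subgroups. Let $L_\lambda$ be the line bundle on $G/B$ whose fiber at $B$ has weight $-\lambda$. Put
\[
R(\Lambda)=H^0\big((G/B)^3,\,L_{\lambda_1}\boxtimes L_{\lambda_2}\boxtimes L_{\lambda_3}\big)^G=H^0(X,L)^G .
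\]

\subsection{Invariants as functions on $U$}

Choose basis vectors $e_\lambda$ and $e_\lambda^-$ in the fibers of $L_\lambda$ at $B$ and $B^-$, multiplicatively in $\lambda$. A function $f\in k[U]$ defines a section $u\cdot B^-\mapsto f(u)\,ue_\lambda^-$ of $L_\lambda$ over the open cell. Let $A_\lambda\subseteq k[U]$ be the space of those $f$ for which this section extends to $G/B$. Write $f^\vee(u)=f(u^{-1})$.

To $F\in R(\Lambda)$ we attach $f\in k[U]$ by the formula
\begin{equation}\label{e.chart1}
F(B^-,u\cdot B^-,B)=f(u)\;e^-_{\lambda_1}\otimes ue^-_{\lambda_2}\otimes e_{\lambda_3}.
\end{equation}
Since $F$ is invariant and $U$ fixes $e_{\lambda_3}$, we also have
\begin{equation}\label{e.chart2}
F(u\cdot B^-,B^-,B)=f^\vee(u)\;ue^-_{\lambda_1}\otimes e^-_{\lambda_2}\otimes e_{\lambda_3}.
\end{equation}
Let $\chi_\Lambda$ be the weight of $e^-_{\lambda_1}\otimes e^-_{\lambda_2}\otimes e_{\lambda_3}$. The next lemma is a geometric form of the classical description of multiplicity spaces in \cite{PRV}.

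\begin{lemma}\label{l.model}
The map $F\mapsto f$ identifies $R(\Lambda)$ with the space of $f\in k[U]$ such that
\begin{enumerate}
\item $f(tut^{-1})=\chi_\Lambda(t)f(u)$ for all $t\in T$,
\item $f\in A_{\lambda_2}$,
\item $f^\vee\in A_{\lambda_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,2$, let $\Omega_i$ be the open set where the $i$-th Borel subgroup is opposite to the third. Each $\Omega_i$ is isomorphic to $G\times^TG/B$.

By \eqref{e.chart1}, invariant sections over $\Omega_1$ correspond to functions satisfying (1) and (2). By \eqref{e.chart2}, invariant sections over $\Omega_2$ correspond to functions satisfying (1) and (3). Two such sections agree on $\Omega_1\cap\Omega_2$ exactly when they correspond to the same function. Finally, the complement of $\Omega_1\cup\Omega_2$ has codimension $2$.
\end{proof}

\subsection{The splitting}

A \textbf{splitting} of a ring is an additive map $\varphi$ with $\varphi(a^pb)=a\varphi(b)$ and $\varphi(1)=1$. An ideal $I$ is \textbf{compatible} if $\varphi(I)\subseteq I$. Compatible ideals are radical. Their sums, intersections and minimal primes are compatible \cite[Section 1.2]{BK}.

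By \cite[Theorem 2.3.1]{BK}, $G/B$ has a splitting $\varphi$ which is compatible with all $B$-stable and all $B^-$-stable Schubert varieties. The corresponding section of $\omega^{1-p}$ has divisor $(p-1)(D+D^-)$. Here $D$ and $D^-$ are the reduced complements of the open orbits of $B$ and $B^-$.

We also write $\varphi$ for the restriction of this splitting to $k[U]$. In our trivializations, the induced map $H^0(G/B,L_{p\lambda})\to H^0(G/B,L_\lambda)$ is given by $\varphi$. Hence
\begin{equation}\label{e.Alambda}
\varphi(A_{p\lambda})\subseteq A_\lambda .
\end{equation}

\begin{lemma}\label{l.inversion}
The splitting $\varphi$ of $k[U]$ commutes with inversion and with conjugation by $T$.
\end{lemma}

\begin{proof}
The units of $k[U]$ are constant, so a section of $\omega_U^{1-p}$ is determined up to a scalar by its divisor. For a splitting, the scalar is fixed by the condition $\varphi(1)=1$. It therefore suffices to show that these automorphisms preserve $D^-\cap U$.

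This divisor consists of the $u$ for which $B^-$ and $u\cdot B^-$ are not opposite. The condition is invariant under conjugation by $T$. Translating the pair by $u^{-1}$ shows that it is invariant under inversion.
\end{proof}

For an orbit $O$ in $G/P_i\times G/P_{i+1}$, let $X_i(O)$ be the set of $\xi\in X$ with $(\xi_i,\xi_{i+1})\in\overline O$. Set $S=\bigoplus_{m\geq0}R(m\Lambda)$. For $Z\subseteq X$, let $I(Z)\subseteq S$ be the homogeneous ideal of invariants vanishing on $Z$.

\begin{proposition}\label{p.split}
The ring $S$ has a splitting $\varphi$, with $\varphi(S_{pm})\subseteq S_m$, which is compatible with every ideal $I(X_i(O))$.
\end{proposition}

\begin{proof}
Suppose that $f$ satisfies the conditions of Lemma \ref{l.model} for $pm\Lambda$. By \eqref{e.Alambda} and Lemma \ref{l.inversion}, $\varphi(f)$ satisfies them for $m\Lambda$. This defines $\varphi\colon S_{pm}\to S_m$. Extending by zero in degrees not divisible by $p$ gives a splitting of $S$.

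The inverse image of $X_i(O)$ in $(G/B)^3$ is irreducible and $G$-stable. For $i=1,2$ it meets $\Omega_1$. Thus $F$ vanishes on it exactly when the section $F(B^-,\,\cdot\,,B)$ vanishes on a certain Schubert variety, which is $B^-$-stable for $i=1$ and $B$-stable for $i=2$. By \eqref{e.chart1}, $\varphi$ preserves this condition.

For $i=3$ the inverse image meets $\Omega_2$. Now the condition is that $F(\,\cdot\,,B^-,B)$ vanishes on a $B$-stable Schubert variety. It is preserved by \eqref{e.chart2} and the equality $\varphi(f)^\vee=\varphi(f^\vee)$.
\end{proof}

\begin{corollary}\label{c.compatible}
If $Z$ is open and closed in $X_\bO$, then $I(Z)$ is compatible.
\end{corollary}

\begin{proof}
Let $\pi\colon\Xss\to\operatorname{Proj}S$ be the good quotient. It takes closed $G$-stable sets to closed sets and preserves their intersections. Hence the compatible ideal $J=\sum_iI(X_i(O_i))$ has zero set $\pi(X_\bO)$, and $\pi(Z)$ is open and closed in this set. Therefore $I(Z)$ is an intersection of minimal primes of $J$.
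\end{proof}

\section{Extending invariants}\label{s.ext}

We return to the complex numbers.

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $s\in H^0(Z,L)^G$, and let $\pi\colon\Xss\to\operatorname{Proj}S$ be the quotient. The functor $\pi_*^G$ is exact, and some power of $L$ descends to an ample line bundle. By Serre's theorems, $S_m\to H^0(Z,L^m)^G$ is surjective for all large $m$. Choose $m\geq1$ and extensions $F_m\in S_m$ and $F_{m+1}\in S_{m+1}$ of $s^m$ and $s^{m+1}$.

Let $Z_0$ be the union of the components of $Z$ on which $s$ vanishes identically. It suffices to find $F\in S_1$ such that
\begin{equation}\label{e.linear}
FF_m-F_{m+1}\in I(Z),\qquad F\in I(Z_0).
\end{equation}
Indeed, such an $F$ agrees with $s$ on every component of $Z$. Together with invariance, \eqref{e.linear} is a finite system of linear equations for $F\in H^0(X,L)$. Suppose that it has no solution.

All the data are defined over a finitely generated subring of $\C$. Reduce modulo a general maximal ideal, and pass to the algebraic closure $k$ of the residue field. We may arrange the following.
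\begin{itemize}
\item The characteristic $p$ exceeds $m(m+1)$.
\item For each $\bO$, the reductions of the components of $X_\bO$ are disjoint closed sets whose union is the set $X_\bO$ defined over $k$. This uses Corollary \ref{c.disjoint} and the compatibility of semistability with base change \cite{Ses}.
\item The equation $F_m^{m+1}=F_{m+1}^m$ holds on $Z_k$, and $F_m$ and $F_{m+1}$ vanish on $(Z_0)_k$.
\item The system \eqref{e.linear} has no solution over $k$.
\end{itemize}
The last condition can be arranged because the closures of $Z$ and $Z_0$ remain reduced under general reduction. Their ideals in any fixed degree, and the invariants of degree one, then commute with general reduction.

By Corollary \ref{c.compatible}, the ideals $I(Z_k)$ and $I((Z_0)_k)$ are compatible. Write $p=am+b(m+1)$ with $a,b\geq0$, and put $E=F_m^aF_{m+1}^b\in S_p$. We claim that
\[
EF_m^p-F_{m+1}^p\in I(Z_k).
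\]
At a point of $Z_k$ where $F_m$ vanishes, both terms vanish. At any other point, $t=F_{m+1}/F_m$ satisfies $t^m=F_m$ and $t^{m+1}=F_{m+1}$, so both terms equal $t^{p(m+1)}$. This proves the claim.

Applying $\varphi$ gives $\varphi(E)F_m-F_{m+1}\in I(Z_k)$. Moreover, $E$ vanishes on $(Z_0)_k$, so $\varphi(E)$ does too. Thus $\varphi(E)\in S_1$ solves \eqref{e.linear} over $k$, a contradiction.
\end{proof}

\begin{corollary}\label{c.count}
The dimension of $H^0(X,L)^G$ is at least the number of vertices whose stabilizers act trivially on the fiber of $L$.
\end{corollary}

\begin{proof}
Each such vertex carries a nonzero invariant section, and distinct vertices are disjoint. Apply Theorem \ref{t.main} to their union.
\end{proof}

We next recover the results of \cite{Kum88}, \cite{Mat} and \cite{Kum89} on the occurrence and multiplicity of PRV components.

\begin{corollary}\label{c.prv}
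The dimension of $H^0(X,L)^G$ is at least the number of $W$-orbits of triples $(x_1,x_2,x_3)$ with $x_i\in W\lambda_i$ and $x_1+x_2+x_3=0$.
\end{corollary}

\begin{proof}
Such a triple defines a $T$-fixed point $\xi$ at which the moment map vanishes. By the Kempf--Ness theorem, $G\xi$ is a closed orbit in $\Xss$.

The conormal space of $G\xi$ is the kernel of the addition map $\bigoplus_i\fn_i\to\fg$. Since $\sum_ix_i=0$, each root space lies in at most two of the $\fn_i$. Hence
\[
\codim G\xi=\sum_i\dim(\fn_i\cap\fn_{i+1})=\sum_i\codim O_i,
\]
where $O_i$ is the orbit of $(\xi_i,\xi_{i+1})$. By Theorem \ref{t.local}, $G\xi$ is a vertex.

The stabilizer of $\xi$ is an intersection of parabolic subgroups containing $T$, so it is connected. It acts trivially on the fiber because $T$ does. Finally, two $T$-fixed points in the same $G$-orbit are $W$-conjugate, by conjugacy of maximal tori in the stabilizer.
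\end{proof}

\section{Vertices}\label{s.vertex}

In this section and the next, $\Lambda$ is generic. Thus $X=(G/B)^3$, and all orbits in $\Xss$ are closed of dimension $\dim G$. By Luna's slice theorem \cite{Lun}, a face $Z$ is \'etale locally of the form $G\times^\Gamma\Sigma$ near a point $\xi$. Here $\Gamma$ is the stabilizer of $\xi$, and $\Sigma$ is a $\Gamma$-stable slice through $\xi$. The quotient $Z/G$ is projective.

\subsection{An invariant form}

For an orbit $O$ in $(G/B)^2$, let $\partial O$ be the sum of the orbit closures of codimension one in $\overline O$. Let $\rho$ be half the sum of the positive roots.

\begin{lemma}\label{l.canonical}
We have $\omega_{\overline O}(\partial O)\cong L_{-\rho}\boxtimes L_{-\rho}$.
\end{lemma}

\begin{proof}
Write $\overline O=G\times^BX_w$, where $X_w$ is a Schubert variety. Ramanathan's formula \cite{Ram} states that $\omega_{X_w}(\partial X_w)\cong L_{-\rho}$. Hence $\omega_{\overline O}(\partial O)\otimes(L_\rho\boxtimes L_\rho)$ is pulled back from the base $G/B$.

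The weights of the cotangent space of $O$ at $(B,w\cdot B)$ form the set $\Phi^+\cup w\Phi^+$, whose sum is $\rho+w\rho$. So $T$ acts trivially on the fiber of our bundle at this point, and the bundle is trivial.
\end{proof}

\begin{lemma}\label{l.form}
Let $Z$ be a component of $X_\bO$. Suppose that for every $\xi\in Z$ and every $i$, the orbit of $(\xi_i,\xi_{i+1})$ has codimension at most one in $\overline{O_i}$. Then $Z$ is smooth. It carries a $G$-invariant rational form of top degree whose divisor is minus the sum of the pullbacks of the $\partial O_i$.
\end{lemma}

\begin{proof}
Each $\overline{O_i}$ is normal, so it is smooth along these orbits. By Theorem \ref{t.local}, $Z$ is smooth, and its normal bundle is the direct sum of the pullbacks of the normal bundles of the $\overline{O_i}$.

By Lemma \ref{l.canonical}, the determinant of the $i$-th summand is the pullback of $(L_\rho\boxtimes L_\rho)(-\partial O_i)$. Each factor of $X$ occurs in two pairs, and $\omega_{G/B}=L_{-2\rho}$. Adjunction therefore gives $\omega_Z\cong\cO_Z(-\sum_i\partial O_i)$. This isomorphism is equivariant because $G$ is connected and has no nontrivial characters.
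\end{proof}

Contracting this form with a generator of $\bigwedge^{\dim G}\fg$ gives a rational form on $Z/G$. Its pullback to a slice $\Sigma$ is $\Gamma$-invariant, and has the divisor described in Lemma \ref{l.form}.

\subsection{Existence of vertices}

We use a theorem of Curtis \cite{Cur}. The set of Borel subgroups having prescribed relative positions to two given ones is a finite union of locally closed subsets of the form $(\C^*)^a\times\C^b$.

\begin{proof}[Proof of Theorem \ref{t.vertex}]
Among the faces contained in the given face, choose $Z$ of minimal dimension. Say $Z$ is a component of $X_\bO$.

Let $\xi\in Z$, and let $\bO'$ consist of the orbits of its three pairs. By Corollary \ref{c.disjoint}, the component of $X_{\bO'}$ through $\xi$ lies in $Z$. By minimality and Theorem \ref{t.local}, $\bO'=\bO$. Thus $Z$ is open in an irreducible component of the set of triples whose relative positions are exactly $\bO$. By Curtis's theorem, $Z$ is unirational, and hence so is $Z/G$.

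The form of Lemma \ref{l.form} has no poles on $Z$. It gives a nonzero regular form of top degree on the smooth locus of $Z/G$. Since $Z/G$ has quotient singularities, this form extends to a resolution \cite{Ste}. A smooth projective unirational variety of positive dimension has no such form. Hence $Z/G$ is a point.
\end{proof}

\begin{lemma}\label{l.stab}
Let $\Gamma$ be the stabilizer of a point of $\Xss$. The index of the center of $G$ in $\Gamma$ equals the index in the root lattice of the lattice spanned by some root subsystem of full rank.
\end{lemma}

\begin{proof}
Each of the three Borel subgroups contains the finite group $\Gamma$, and so has a maximal torus containing $\Gamma$. These are maximal tori of the reductive group $H=Z_G(\Gamma)^\circ$. Hence $\Gamma$ lies in the center of $H$, and that center lies in all three Borel subgroups. Therefore $\Gamma$ is the center of $H$. Since $\Gamma$ is finite, the roots of $H$ form a subsystem of full rank, and the assertion follows.
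\end{proof}

\section{Edges}\label{s.edge}

An \textbf{edge} is a face of dimension $\dim G+1$. If the stabilizer of a vertex acts nontrivially on $L$, we look for an invariant on an edge through it. To choose the edge, we need to know that in simply laced types the edges account integrally for all tangent weights.

For $v\leq w$, let $Y_{v,w}=X_w\cap B^-vB/B$ be the slice occurring in \eqref{e.chart}. If $w$ covers $v$, this slice is a line.

\begin{theorem}[Graham--Kreiman]\label{t.GK}
Let $G$ be simply laced. Every weight of the tangent space of $Y_{v,w}$ at $v$ is a nonnegative integer combination of the weights of the lines $Y_{v,v'}$, where $v'$ covers $v$ and $v'\leq w$.
\end{theorem}

This follows from \cite[Proposition 9.1(iii)]{GK}, the inclusions in the proof of \cite[Corollary 5.5]{GK}, and \cite[Theorem 4.11]{GK}, after translation by the longest element of $W$.

\begin{lemma}\label{l.edge}
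Let $G$ be simply laced, and let $G\xi$ be a vertex of a face $Z$. Let $s$ be an element of the stabilizer of $\xi$ which acts nontrivially on $T_\xi Z/\fg\xi$. Then there is an edge $C$ with $\xi\in C\subseteq Z$ such that $s$ acts nontrivially on $T_\xi C/\fg\xi$.
\end{lemma}

\begin{proof}
The element $s$ is semisimple. For each $i$, it therefore lies in a maximal torus fixing both $\xi_i$ and $\xi_{i+1}$. Use these tori to construct the morphism $q$ in the proof of Theorem \ref{t.local}. Then $q$ commutes with $s$.

Since $G\xi$ is a face, the kernel of $dq_\xi$ is $\fg\xi$. Thus
\[
T_\xi Z/\fg\xi\cong\bigoplus_iT_{v_i}Y_{v_i,w_i},
\]
where the $v_i$ are the relative positions at $\xi$ and the $w_i$ are those defining $Z$. Some weight of some summand is nontrivial on $s$. By Theorem \ref{t.GK}, there is a cover $v'$ of $v_i$, with $v'\leq w_i$, such that $s$ acts nontrivially on the line $Y_{v_i,v'}$.

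Replace $v_i$ by $v'$, and keep the other two positions of $\xi$. Let $C$ be the face through $\xi$ defined by these positions. It is an edge by Theorem \ref{t.local}, and it lies in $Z$ by Corollary \ref{c.disjoint}.
\end{proof}

\begin{lemma}\label{l.curve}
Let $C$ be an edge whose generic stabilizer is the center of $G$. Then $C/G\cong\PP^1$, and $C$ contains exactly two vertices. The stabilizer of any point of $C$ outside these vertices is the center.
\end{lemma}

\begin{proof}
Every face has dimension at least $\dim G$, so Lemma \ref{l.form} applies to $C$. The slices of $C$ are smooth curves. The resulting $1$-form has simple poles at the vertices, and no other poles or zeros.

Away from the vertices, the stabilizer preserves a nonzero cotangent vector of the slice. It therefore acts trivially on the slice, and so equals the generic stabilizer.

A simple pole descends to a simple pole under a finite quotient of a smooth curve. Hence, if the smooth projective curve $C/G$ has genus $g$, the number of vertices is $2-2g$. This number is positive by Theorem \ref{t.vertex}.
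\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sat}]
Clearly (1) implies (2). Assume (2). Then the center of $G$ acts trivially on $L$. By the slice theorem, the points satisfying (2) form an open, hence dense, subset of $Z$.

Choose a vertex $G\xi$ of $Z$. If the stabilizer $\Gamma$ of $\xi$ acts trivially on the fiber, then Theorem \ref{t.main} gives an invariant which is nonzero at $\xi$. Otherwise, choose $s\in\Gamma$ acting nontrivially on the fiber.

Suppose that $s$ acted trivially on $T_\xi Z/\fg\xi$. Then it would fix a neighborhood of $\xi$ in the slice, and would act nontrivially on the fibers of $L$ there. This contradicts the density just noted. So Lemma \ref{l.edge} provides an edge $C\subseteq Z$ on whose slice $s$ acts nontrivially. Since the center has index $2$ in $\Gamma$, it is the generic stabilizer of $C$.

By Lemma \ref{l.curve}, $C/G\cong\PP^1$, and at most two orbits in $C$ have a larger stabilizer. The bundle $L^2|_C$ descends to an ample line bundle $M_2$ on $\PP^1$. Let $M_1=\pi_*^G(L|_C)$, which is also a line bundle.

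The natural map $M_1^2\to M_2$ is an isomorphism except at orbits whose stabilizers act nontrivially on $L$. At such an orbit, a local generator of $M_1$ vanishes to first order on the slice, so the map has a simple zero. Therefore
\[
2\deg M_1\geq\deg M_2-2\geq-1 .
\]
Thus $\deg M_1\geq0$, and $L$ has a nonzero invariant section on $C$. It extends to $X$ by Theorem \ref{t.main}. This proves (1).

The final assertions follow from Lemma \ref{l.stab}. A root system of type $A$ has no proper subsystem of full rank. In types $D_4$ and $D_5$, the proper subsystems of full rank are $D_2\times D_2$ and $D_2\times D_3$, and their lattices have index $2$.
\end{proof}

\section{Examples}\label{s.ex}

\begin{example}
Let $G=SL_3$ and $\Lambda=(\rho,\rho,\rho)$. There are twelve ordered triples of roots with sum zero, and they form two $W$-orbits. These give two vertices, as in Corollary \ref{c.prv}. The space of invariants has dimension two, and restriction to the two vertices is an isomorphism.
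\end{example}

\begin{example}
In type $D_4$, the root lattice condition does not guarantee an invariant on every face.

Let $H\subset G$ be the subgroup with Lie algebra $\fh\cong\mathfrak{sl}_2^{\,4}$ defined by four orthogonal roots. Record a weight by its pairings $(a,b,c,d)$ with these roots. Its pairings with the sixteen roots outside $\fh$ are $\frac12(\pm a\pm b\pm c\pm d)$. The root lattice consists of the integer vectors whose coordinates all have the same parity. Put
\[
x_1=x_2=(3,5,5,5),\qquad x_3=(5,1,1,1).
\]
These are regular elements of the root lattice. Let $\lambda_i$ be the dominant conjugate of $x_i$.

The triples $(3,3,5)$ and $(5,5,1)$ satisfy the strict triangle inequalities. So there are Hermitian elements $A_i\in\fh$, conjugate to $x_i$ under $H$, which sum to zero and are pairwise nonproportional in each simple factor. They define a point $\xi$ whose orbit is closed in $\Xss$. The centralizer of $A_1$ in $\fg$ lies in $\fh$, so the $A_i$ have no common centralizer. Hence $\xi$ has finite stabilizer, and $G\xi$ has codimension $36-28=8$.

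The three Borel subgroups meet $H$ in pairwise opposite Borel subgroups, and the longest element of the Weyl group of $H$ is $-1$. Thus $\dim(\fn_i\cap\fn_j)$ is the number of roots $\beta$ with $(\beta,x_i)>0>(\beta,x_j)$. This number is $0$ for the pair $(1,2)$ and $4$ for each of the other two pairs. The total is $8$, so $G\xi$ is a vertex by Theorem \ref{t.local}.

Let $s$ be a central element of $H$ which acts by $-1$ on $\fg/\fh$. Then $s$ fixes $\xi$, and $x_i(s)=-1$ for each $i$. So $s$ acts by $-1$ on the fiber of $L$, and every element of $H^0(X,L)^G$ vanishes on this vertex.
\end{example}

\begin{thebibliography}{BMRS}

\bibitem[BMRS]{BMRS} A.~Benito, G.~Muller, J.~Rajchgot, and K.~E.~Smith, \emph{Singularities of locally acyclic cluster algebras}, Algebra Number Theory \textbf{9} (2015), 913--936.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics 231, Birkh\"auser, 2005.

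\bibitem[Cur]{Cur} C.~W.~Curtis, \emph{A further refinement of the Bruhat decomposition}, Proc. Amer. Math. Soc. \textbf{102} (1988), 37--42.

\bibitem[GS]{GS} A.~Goncharov and L.~Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. \textbf{202} (2015), 487--633.

\bibitem[GK]{GK} W.~Graham and V.~Kreiman, \emph{Tangent spaces and $T$-invariant curves of Schubert varieties}, arXiv preprint, 2022.

\bibitem[KM]{KM} M.~Kapovich and J.~J.~Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. \textbf{10} (2006), 493--539.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem[Kum88]{Kum88} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

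\bibitem[Kum89]{Kum89} S.~Kumar, \emph{A refinement of the PRV conjecture}, Invent. Math. \textbf{97} (1989), 305--311.

\bibitem[KRV]{KRV} M.~S.~Kushwaha, K.~N.~Raghavan, and S.~Viswanath, \emph{The saturation problem for refined Littlewood--Richardson coefficients}, S\'em. Lothar. Combin. \textbf{85B} (2021).

\bibitem[Lun]{Lun} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Mat]{Mat} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[Ram]{Ram} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES \textbf{65} (1987), 61--90.

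\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Ste]{Ste} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\end{thebibliography}

\end{document}
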